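\documentclass[letterpaper, 10 pt, conference]{ieeeconf}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\mathrm H}}

\title{\LARGE \bf Exit Basins with Full-Dimensional Boundary in Optimal Control of Inverted Pendulum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exit basins of the minimum-energy control problem for the pendulum, which Bando and Sato found numerically to be fractal, are studied analytically. We prove that (1) for every initial state inside the potential well other than the hanging rest state, the common boundary of the two basins in the plane of initial adjoint variables has Hausdorff dimension two, the largest possible value, (2) every extremal with negative Hamiltonian $H$ exits, and the boundary is at most one-dimensional where $H\le0$, and (3) extremals that exit on opposite sides before time $T$ can start exponentially close to each other, while the adjoint variables with a finite exit time greater than $T$ occupy an area at least of order $T^{-3}$. In particular, swing-up problems that start or end at rest have their solutions outside the fractal region. The proofs use no numerical computation.
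\end{abstract}

\section{Introduction}

Shooting methods for optimal control become ill-conditioned as the horizon grows \cite{AK,RM}. When the cost penalizes the state, this hypersensitivity is usually traced to a hyperbolic equilibrium of Pontryagin's Hamiltonian system, which also serves as the turnpike \cite{TZ,SZ}. Much less is known when only the control is penalized. Multiple locally optimal swing-ups of a pendulum were reported in \cite{HS}. For a cart-driven pendulum with a pure control cost, Sakamoto \cite{Sak} showed that the hanging equilibrium of the Hamiltonian system is unstable and computed swing-ups with many oscillations. Slow oscillatory regimes of this kind are commonly treated by averaging \cite{BP}.

Bando and Sato \cite{BS} recently examined the torque-driven pendulum. They plotted the time and velocity at which extremals reach the upright position against the initial adjoint variables. They observed a fractal pattern and related it to a degenerate center and to normally hyperbolic invariant manifolds. Their evidence for the pattern is numerical, and they left its dimension and the escape statistics open. We know of no earlier proof that the pattern is fractal.

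In this paper, we prove that the basin boundary has Hausdorff dimension exactly two, and we identify the initial states for which this happens. We also show that the sign of the Hamiltonian separates two regimes. Trapped extremals form large Cantor sets on every small positive level, and they do not exist on any negative level.

Maximal dimension was predicted numerically for nonhyperbolic chaotic scattering in \cite{LFO}. It has been proved for other conservative systems, at generic parameter values, by unfolding homoclinic tangencies \cite{Gor,GK}. We use no tangencies. We construct a separatrix map, as in \cite{BT,NSTV}, and compare its number of branches with its expansion, in the spirit of Duarte's work on the standard map \cite{Dua}. The estimates needed for the present system, whose saddle and center both have double eigenvalues, are derived below.

\section{Hypersensitivity and exit basins}

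An exit basin is the set of initial conditions whose trajectories leave a region through a given exit \cite{AVS}. In a shooting method the initial state is fixed, so the basins lie in the space of adjoint variables. The dimension of their boundary measures how much of that space is affected by a small error. If the boundary has dimension two in the plane, the area of its $r$-neighborhood is not $O(r^\alpha)$ for any $\alpha>0$.

We use two standard facts about the Hausdorff dimension \cite[Chs.~4 and 7]{Fal}.
\begin{itemize}
\item[(D1)] If $F\subset\mathbb R$ carries a probability measure that gives mass at most $Cr^d$ to every interval of small length $r$, then $\dimH F\ge d$.
\item[(D2)] If $F\subset\mathbb R^2$ and the slices $\{\sigma:(h,\sigma)\in F\}$ have dimension at least $d>0$ for all $h$ in an interval, then $\dimH F\ge1+d$.
\end{itemize}

\section{Optimal control of the inverted pendulum}

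\subsection{Minimum-energy problem and main results}

As in \cite{BS}, the cost $\frac12\int u^2dt$ is minimized subject to $\dot q_1=q_2$, $\dot q_2=-\sin q_1+u$ and fixed end states. The maximum principle \cite{Pon} gives $u=-p_2$. In the variables $(q,v,u,w)=(q_1,q_2,-p_2,p_1)$, the extremals satisfy
\begin{gather}
\dot q=v,\quad \dot v=u-\sin q,\quad \dot u=w,\quad \dot w=-u\cos q,\label{ode}\\
H=wv+u\sin q-\tfrac12u^2=\text{const}.
\end{gather}
Solutions exist for all time. The system is invariant under a change of sign of all four variables, and under the reversal $(t,v,w)\mapsto(-t,-v,-w)$. The energy deficit with respect to the separatrix is
\begin{equation}
x=1+\cos q-\tfrac12v^2,\qquad \dot x=-uv,\label{deficit}
\end{equation}
and the potential well is $\mathcal W=\{(q,v):|q|<\pi,\ x>0\}$.

Fix an initial state $\bm q_0\in\mathcal W$. For an initial adjoint vector $\bm p=(p_1,p_2)$, let $t_f(\bm p)\in(0,\infty]$ be the first time at which $|q|=\pi$. The exit basins, and the trapped part of their common boundary, are
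\begin{align*}
B_\pm&=\{\bm p: t_f<\infty,\ q(t_f)=\pm\pi\},\\
\mathcal F&=\partial B_+\cap\partial B_-\cap\{t_f=\infty\}.
\end{align*}
We regard $H$ as a function of $\bm p$. The case studied in \cite{BS} is $\bm q_0=(0,1)$.

\begin{theorem}\label{thm1}
Let $\bm q_0\in\mathcal W\setminus\{0\}$, and let $\mathcal U$ be any neighborhood of $\bm p=0$. There is a constant $C$ such that, for every sufficiently small $h>0$,
\begin{equation}
\dimH\bigl(\mathcal F\cap\mathcal U\cap\{H=h\}\bigr)\ge1-C\,\frac{\log\log(1/h)}{\log(1/h)}.\label{slice}
\end{equation}
Moreover, $\dimH(\mathcal F\cap\mathcal U)=2$.
\end{theorem}

\begin{theorem}\label{thm2}
Every extremal with $H<0$ has $|q(t)|>\pi$ for some $t>0$. In the region $H<0$, the set $\partial B_+\cup\partial B_-$ is locally contained in finitely many analytic arcs and points. Its part in $H\le0$ has dimension at most one.
\end{theorem}

\begin{corollary}\label{cor1}
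Let $\bm q_0\in\mathcal W$.
(a) The set $\partial B_+\cup\partial B_-$ has dimension two if $\bm q_0\ne0$, and at most one if $\bm q_0=0$.
(b) Every extremal from $\bm q_0$ that reaches $(q,v)=(\pm\pi,0)$ in finite time has $H<0$.
\end{corollary}

\begin{corollary}\label{cor2}
Let $\bm q_0\in\mathcal W\setminus\{0\}$. There is $c>0$ with the following properties.
(a) For every small $h>0$ and all $T\ge T_0(h)$, there are $\bm p_\pm\in B_\pm$ with $H=h$, $t_f\le T$ and
\[
|\bm p_+-\bm p_-|\le\exp\bigl(-c\sqrt h\,\log^2(1/h)\,T\bigr).
\]
(b) For large $T$, the set $\{T<t_f<\infty\}$ has area at least $cT^{-3}$.
\end{corollary}

\subsection{Escape at negative Hamiltonian}

\emph{Proof of Theorem \ref{thm2}.}
Suppose that $H=h<0$ and $|q|\le\pi$ for all $t\ge0$.

We first show that the extremal is bounded. Assume that $R_j=|u(t_j)|+|w(t_j)|\to\infty$. Since $|\ddot u|\le|u|$, a subsequence of $u(t_j+\cdot)/R_j$ converges in $C^1[0,1]$ to a nonzero function. But $u=\ddot q+\sin q$ with $q$ bounded, so the limit is zero as a distribution. Hence $u$ and $w$ are bounded. Then $q$ and $\ddot q$ are bounded, and so is $v$. The $\omega$-limit set $\Omega$ is therefore nonempty, compact, invariant in both time directions, and contained in $\{|q|\le\pi,\ H=h\}$.

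Put $s=\sin(q/2)$, $\chi=\cos(q/2)\ge0$, $E=\frac12v^2+2s^2$, and
\[
V=E-2u\tan(q/4),\qquad \Gamma=uv\chi-2ws .
\]
Direct computation from (\ref{ode}) gives
\begin{gather}
\dot V=\frac{\Gamma}{1+\chi},\qquad \dot\Gamma=u(u\chi-sE),\label{lyap}\\
2sH+v\Gamma=u(2\chi E-su).\label{alg}
\end{gather}
Consider an orbit in $\Omega$ with $\Gamma=0$ at $t=0$. We claim that $\dot\Gamma>0$ for small $t\ne0$. There are three cases at $t=0$.

(i) If $u=0$, then $wv=h<0$ and $ws=0$, so $s=0$. Expanding (\ref{lyap}) gives $\dot\Gamma=(w^2-hE/2)t^2+O(t^3)$.

(ii) If $u\ne0$ and $us\le0$, then $\dot\Gamma=u^2\chi+|us|E>0$.

(iii) If $us>0$, we may assume $u,s>0$. Then (\ref{alg}) gives $su>2\chi E$. For $q\le\pi/2$ we have $\chi\ge s$, so $u\chi>sE$ and $\dot\Gamma>0$. The case $q>\pi/2$ cannot occur in $\Omega$. Indeed, we would have $u>4\chi s=2\sin q$ and $2ws=uv\chi$. After reversing time if necessary, $v,w\ge0$. While $q\le\pi$, the function $u$ increases and $\sin q$ decreases. Thus $\dot v$ stays above its positive initial value, and $q$ eventually exceeds $\pi$.

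By the claim, every critical time of $V$ along an orbit in $\Omega$ is a strict local minimum. This is impossible at a point where $V$ attains its maximum over $\Omega$. The first assertion follows.

Now let $H(\bm p^*)<0$, and choose $T$ with $|q(T)|>\pi$ on its extremal. By analyticity, there are finitely many times $t_i\in(0,T)$ with $|q|=\pi$ and $v=0$. At these times $\dot v^2=u^2=-2H>0$. So the equation $v=0$ defines analytic functions $t_i(\bm p)$ near $\bm p^*$, and $\phi_i(\bm p)=|q(t_i(\bm p))|-\pi$ is analytic.

An extremal that exits with $v\ne0$ corresponds to an interior point of its basin. So does one that exits at $t_i(\bm p)$ with $\phi_i\equiv0$. Hence, near $\bm p^*$, the boundary lies in the zero sets of those $\phi_i$ that do not vanish identically. Such zero sets are locally finite unions of analytic arcs and points. Finally, $\{H=0\}$ is a parabola or a union of at most two lines. \hfill$\blacksquare$

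\emph{Proof of Corollary \ref{cor1}.}
At $\bm q_0=0$ we have $H=-p_2^2/2\le0$, so (a) follows from the two theorems.

For (b), suppose that $(\pm\pi,0)$ is reached at time $T$. Then $H=-u(T)^2/2$. If $H=0$, then $u(T)=\dot v(T)=0$. Also $w(T)\ne0$, since the extremal is not an equilibrium. On $H=0$ we have $(v/u)^{\textstyle\cdot}=1/2$, so $2v=(t-T)u$ by analyticity. Then $\dot x\ge0$ for $t<T$, which gives $x(0)\le x(T)=0$. This contradicts $\bm q_0\in\mathcal W$. \hfill$\blacksquare$

\subsection{Half swings near the upright saddle}

From now on $\bm q_0\ne0$, and $\bar x$ is fixed with $\max(1,x(\bm q_0))<\bar x<2$. The constants $c,C>0$, and those in $O(\cdot)$ and $\asymp$, depend only on $\bm q_0$.

We use two sections of the level $H=h$.
\begin{itemize}
\item A \emph{crossing} has $q=0$ and $v\ne0$. Its coordinates are $X=2-v^2/2$ and $N=u/v$.
\item A \emph{turning point} has $v=0$, $0<|q|<\pi$ and $u=\sin q\,\bigl(1-\sqrt{1-2h/\sin^2q}\bigr)$. Its coordinates are $x=1+\cos q$ and $\nu=-w/\sin q$.
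\end{itemize}
These coordinates determine the point up to the sign symmetry. The form $p_1dq_1+p_2dq_2$ restricts to $N\,dX$ and to $\nu\,dx$. Hence the Poincar\'e maps between these sections have determinant one. Time reversal changes the signs of $N$ and $\nu$.

For the free pendulum with deficit $x$, let $\tau(x)$ be the quarter period and let $a(x)=\int_0^\tau v^2dt$. The function $\tau$ is the complete elliptic integral of the first kind with parameter $1-x/2$. On $(0,\bar x]$,
\begin{gather*}
\tau=\tfrac12\log(1/x)+O(1),\quad \tau'=O(1/x),\\
a'=-\tau,\quad c\le a\le4 .
\end{gather*}
As $x\to0$, we have $x\tau'\to-\frac12$ and $a\to4$. Put $L=L(x)=\log(8/x)$.

\begin{lemma}\label{half}
Let $0<x\le\bar x$ and $\mu:=|\nu|+|h|/x\le c/L^2$. From the turning point $(x,\nu)$, the angle moves monotonically to $q=0$ in both time directions, in time $\tau+O(\mu L)$. The next $(+)$ and previous $(-)$ crossings satisfy
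\begin{align}
N^\pm&=\nu\pm h\tau'(x)+O(\mu^2L^2),\label{hN}\\
X^\pm&=x\mp a(x)N^\pm+O\bigl((|h|+\mu^2)L^2\bigr).\label{hX}
\end{align}
With $\kappa=|h|L/x^2+\mu^2L^2/x$,
\begin{equation}
\frac{\partial(X^\pm,N^\pm)}{\partial(x,\nu)}=
\begin{bmatrix}1+O(\kappa+\mu L^2)&O(1)\\ O(\kappa)&1+O(\mu L^2)\end{bmatrix}.\label{hJ}
\end{equation}
\end{lemma}

\emph{Proof.}
By symmetry it suffices to treat forward time and $q(0)>0$. For $y=\pi-q$, the equations read $\ddot y=\sin y-u$ and $\ddot u=u\cos y$. Let $y_0$ be the free solution that starts at rest from $\delta=\arccos(1-x)\asymp\sqrt x$. On $[0,\tau]$ we have $0\le\dot y_0\le y_0$, so $\pi e^{t-\tau}\le y_0\le\delta e^t$. Since $e^\tau\asymp1/\delta$, both bounds have the same order.

Now take complex turning-point data $(x',\nu,h)$ in the polydisc
\[
|x'-x|\le\rho x,\quad|\nu|\le\rho/L,\quad|h|\le\rho x/L,
\]
where $\rho$ is a small constant. For $\zeta=y-y_0$, the initial values satisfy $|\zeta(0)|\le C\delta|x'-x|/x$, $\dot\zeta(0)=0$ and $|u(0)|+|w(0)|\le C\mu\delta$. The equations take the form
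\[
\ddot\zeta=(1+\theta_1)\zeta-u,\qquad\ddot u=(1+\theta_2)u,
\]
where $|\theta_i|\le Ce^{2(t-\tau)}$ as long as $|\zeta|\le y_0$. This bound is integrable uniformly in $\tau$, so Gronwall's inequality gives
\begin{equation}
\begin{aligned}
|u|+|w|&\le C\mu\,y_0,\\
|\zeta|+|\dot\zeta|&\le C\bigl(|x'-x|/x+\mu L\bigr)y_0 .
\end{aligned}\label{gron}
\end{equation}
For small $\rho$, this keeps $|\zeta|\le y_0$ up to $t=\tau$. At that time the solution is within $C\rho$ of the free crossing, where $|v|\ge c$. By the implicit function theorem, $X^+$ and $N^+$ are bounded holomorphic functions on the polydisc.

For real data with $x'=x$, (\ref{gron}) gives $\ddot y>0$ while $y_0\le(\pi+\delta)/2$. Afterwards $\dot y_0\ge c$, so $\dot y>0$. This proves monotonicity, and (\ref{gron}) also gives the time estimate.

At $\nu=h=0$ we have $(X^+,N^+)=(x,0)$. We next compute the terms linear in $(\nu,h)$. Let $q(t,x)$ be the free solution, $v$ its velocity, and $z=-\partial q/\partial x$. Both $v$ and $z$ solve $\ddot u=-u\cos q$, and $\dot zv-z\dot v=1$. Comparing initial values shows that $u=\nu v+hz$ to first order. Differentiating $q(\tau(x),x)=0$ gives $z(\tau)=v(\tau)\tau'$, and hence $z/v=\tau'-\int_t^\tau v^{-2}$. With (\ref{deficit}), we obtain to first order
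\begin{align*}
N^+&=\nu+h\tau',\\
X^+&=x-a\,(\nu+h\tau')+h\int_0^\tau\!\!\int_0^{t'}\frac{v(t)^2}{v(t')^2}\,dt\,dt' .
\end{align*}
The double integral is at most $\tau^2/2$, because $|v|$ increases.

By Cauchy's estimates, the Taylor remainders are $O(\mu^2L^2)$. Their derivatives are $O(\mu^2L^2/x)$ in $x$ and $O(\mu L^2)$ in $\nu$. The same estimates show that the coefficients of $h$ have $x$-derivatives $O(L/x^2)$. Together with $a'=-\tau$, this proves (\ref{hN})--(\ref{hJ}). \hfill$\blacksquare$

We now choose the scale of the construction:
\begin{equation}
\ell=\log(1/\eps),\qquad h=\eps^2/\ell^2,\qquad \xi_0=\eps/(K\ell^2).\label{scale}
\end{equation}
Every small $h>0$ arises from exactly one small $\eps$. The constant $K>1$ will be fixed in Section IV, and $\eps$ is small in terms of $K$. A subscript $K$ marks constants that depend on $K$. Terms $o(1)$ tend to zero uniformly as $\eps\to0$ with $K$ fixed.

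\begin{lemma}\label{swing}
Suppose that a crossing has $|N|\le K\eps$ and $X=\xi+a(\xi)N$, where $\xi_0\le\xi\le\bar x-\eps$. Then the extremal makes a \emph{swing}: it reaches a turning point covered by Lemma \ref{half}, with $x=\xi+O_K(\eps^2\ell^2)$ and $\mu\le C(|N|+h/x)$, and returns to a crossing with
\begin{align}
N'&=N+2h\tau'(x)+O\bigl((N^2+h^2/x^2)L^2\bigr),\label{sN}\\
X'&=x-a(x)N'+O_K(\eps^2\ell^2).\label{sX}
\end{align}
\end{lemma}

\emph{Proof.}
For $x\in[\xi/2,\bar x]$ we have $h/x\le2K\eps$ and $L\le C\ell$. By (\ref{hN}) and (\ref{hJ}), the equation $N^-=N$ has a unique solution $\nu(x)=O(|N|+h/x)$, which is continuous in $x$. For this solution, $X^-=x+a(x)N+O_K(\eps^2\ell^2)$.

The function $x+a(x)N$ has derivative $1+o(1)$, and $\eps^2\ell^2=o(\xi_0)$. So $X^-=X$ for some $x=\xi+O_K(\eps^2\ell^2)$. By uniqueness of solutions, this turning point lies on the given extremal, up to the sign symmetry. Lemma \ref{half} now gives (\ref{sN}) and (\ref{sX}). \hfill$\blacksquare$

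Since $\dot x=-uv$, the pendulum gains energy at a crossing with $N>0$. By (\ref{sN}), a turning point with $x\asymp h/\eps$ can reverse the sign of $N$. This reflection is what keeps extremals trapped.

\subsection{Slow passage through the degenerate center}

Near the hanging position the two sections above degenerate, and we use the zeros of $u$ instead. At such a zero,
\begin{equation}
(uv)^{\textstyle\cdot}=wv=h>0,\label{up}
\end{equation}
so all zeros of $u$ are simple. For tangent vectors, write
\[
|(\alpha,\beta)|_1=|\alpha|+|\beta|,\qquad|(\alpha,\beta)|_\eps=\eps|\alpha|+|\beta|.
\]

\begin{lemma}\label{center}
Suppose that a crossing has $X=1+O_K(\eps)$ and $\eps/K\le-N\le K\eps$. Then the extremal stays in $|q|<3$ until it reaches a crossing with $X'=1+o(1)$, $N'>0$ and $N'\asymp|N|$. On the way, $u$ has $\asymp1/|N|$ zeros and the elapsed time is $O_K(1/\eps)$. The Jacobian of the Poincar\'e map between these crossings has norm $O_K(1)$ with respect to $|\cdot|_\eps$.
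\end{lemma}

\emph{Proof.}
In the variables $(q,v,u/\eps,w/\eps)$, the equations and the level set depend smoothly on the small parameters $\eps$ and $h/\eps$. When both vanish, $u/\eps=(N/\eps)v$. The next zero of $u/\eps$ is then simple and satisfies
\begin{equation}
1+\cos q=X,\qquad w/\eps=-(N/\eps)\sin q .\label{junction}
\end{equation}
This relation is a local diffeomorphism for $X$ near $1$. It also describes the passage from a zero of $u$ to the next crossing. For small $\eps$, both transitions are $C^1$-close to it in the scaled coordinates. So their Jacobians are $O_K(1)$ in $|\cdot|_\eps$.

Next, start from $(q,v,0,w)$ with $|q|\le2$ and $v,w$ small, and write $u=wU$. At $v=w=0$, the function $U(t)$ equals $-v(t)/\sin q$, or $\sin t$ if $q=0$. Its next zero is simple and occurs after half a period, where $\dot U=-1$. Hence at the next zero of $u$,
\[
q'=Q(q,v,w),\qquad w'=wP(q,v,w),
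\]
with smooth $Q$ and $P$ such that $Q(q,0,0)=-q$ and $P(q,0,0)=-1$.

If $v=0$ and $w\neq0$, then $H=0$, so $v'=0$. In that case (\ref{deficit}) gives $\cos q'-\cos q=2aw/\sin q+O(w^2)$, where $a$ is evaluated at $1+\cos q$. Therefore
\[
g(q):=\partial_wQ(q,0,0)=2a/\sin^2q .
\]
Since $a\sim\pi q^2/4$ as $q\to0$, we have $g(0)=\pi/2$. Thus $g\asymp1$ on $|q|\le2$.

On our level, $v=h/w$ at each zero. Apply the sign symmetry at every step. The successive zeros then satisfy
\begin{align*}
q_{n+1}&=q_n-g(q_n)w_n+O(w_n^2+h/w_n),\\
w_{n+1}&=w_n\bigl(1+O(w_n+h/w_n)\bigr).
\end{align*}
By (\ref{junction}), the initial values are $\pi/2+o(1)$ and $(1+o(1))|N|$. While $w_n\asymp|N|$, we have $h/w_n=o(w_n)$. It follows that $q_n-q_{n+1}\asymp w_n$ and
\[
|\log(w_{n+1}/w_n)|\le C(q_n-q_{n+1}).
\]
By induction, $w_n\asymp|N|$ until the first $n$ with $q_n\le-\pi/2$, and this $n$ is $\asymp1/|N|$. The next crossing has the stated properties, by (\ref{junction}).

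Finally, since $h/w_n^2=o(1)$, each step has Jacobian
\[
\begin{bmatrix}1+O_K(\eps)&O(1)\\O_K(\eps^2)&1+O_K(\eps)\end{bmatrix}.
\]
Its norm in $|\cdot|_\eps$ is $1+O_K(\eps)$, and there are $O_K(1/\eps)$ steps. \hfill$\blacksquare$

\section{Trapped and escaping trajectories}

\subsection{Descents and ascents}

A \emph{run} is a finite sequence of consecutive swings as in Lemma \ref{swing}, each having $\eps/K\le|N|\le K\eps$ at its start and $x\ge|N|/2$ at its turning point. It is a \emph{descent} if $N<0$ and an \emph{ascent} if $N>0$.

\begin{lemma}\label{run}
Along a run, $N$ keeps its sign and changes by at most a factor $C$. Each swing contains exactly one zero of $u$ and satisfies
\begin{equation}
N'=(1+o(1))N,\quad X'=X-(2+o(1))a(x)N.\label{step}
\end{equation}
The run takes time $O_K(1/\eps)$. Its Jacobian $J$ satisfies
\begin{align*}
|J\eta|_\eps&\le C_K|\eta|_1&&\text{for a descent},\\
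|J\eta|_1&\le C_K\eps^{-1}|\eta|_\eps&&\text{for an ascent}.
\end{align*}
\end{lemma}

\emph{Proof.}
In a run, $h/x=o(|N|)$. So (\ref{hX}), (\ref{sN}) and (\ref{sX}) give (\ref{step}), and also
\[
|\log(N'/N)|\le C\Bigl(\frac{h}{N^2x}+L^2\Bigr)|N| .
\]
The deficits at consecutive turning points are monotone and differ by $\asymp|N|$. Number them as $x_1<x_2<\cdots$. Comparison with an integral bounds the total variation of $\log|N|$ by
\[
o(1)+C\int_{\eps/(2K)}^2\Bigl(\frac{K^2}{\ell^2x}+L(x)^2\Bigr)dx\le C .
\]
The last constant is independent of $K$ because $K^2/\ell\to0$.

By (\ref{up}), $u$ has at most one zero in each half swing, and it has none at the turning point. Since $u=Nv$ has opposite signs at the two crossings, it has exactly one zero between them.

We have $x_j\ge cj\eps/K$. Hence $j=O_K(1/\eps)$ and $\sum_jL(x_j)^2=O_K(1/\eps)$, which bounds the time. At the $j$th turning point,
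\[
\kappa_j\le C_K\Bigl(\frac1{\ell j^2}+\frac{\eps L(x_j)^2}{j}\Bigr).
\]
Follow the run in the direction of increasing $x$. Its Jacobian in that direction is a product of matrices (\ref{hJ}) and their inverses. Since the determinants are one, the $i$th factor has diagonal entries $1+O(\lambda_i)$, upper right entry $O(1)$ and lower left entry $O(\tilde\kappa_i)$, where the bounds above give
\[
\textstyle\sum_i(\lambda_i+i\tilde\kappa_i)\le C_K .
\]

Let $(\alpha_i,\beta_i)$ be a tangent vector after $i$ factors, and put $b_i=\max(|\alpha_0|,|\beta_0|,\dots,|\beta_i|)$. The first row gives $|\alpha_i|\le C_K(i+1)b_i$. The second row then gives
\[
b_i\le\bigl(1+C_K(\lambda_i+i\tilde\kappa_i)\bigr)b_{i-1},
\]
so $b_i\le C_Kb_0$. Thus the product has first row $O_K(1/\eps)$ and second row $O_K(1)$. This is the bound for a descent.

For an ascent, $J$ is the inverse of such a product. Its first column is therefore $O_K(1)$ and its second column is $O_K(1/\eps)$. \hfill$\blacksquare$

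Given $M>1$, call a crossing $(X_0,N_0)$ a \emph{launch} if
\[
\eps\le-N_0\le M\eps,\qquad 3|N_0|\le X_0\le5|N_0| .
\]
After a launch we follow an \emph{excursion} in three stages.
\begin{enumerate}
\item Descend to the first crossing with $X\ge1$.
\item Pass through the center by Lemma \ref{center}.
\item Ascend to the first crossing with $X<5N$.
\end{enumerate}
The deficits meet the requirements of a run. In the descent, $\xi\ge X\ge3|N|$, and in the ascent, $\xi\ge X-4N\ge N$.

The \emph{index} of a crossing is the number of zeros of $u$ since the launch. Let $n^*$ be the index of the last crossing of the ascent. Provided $|N|$ stays in $[\eps/K,K\eps]$, Lemmas \ref{center} and \ref{run} give a constant $C_1>1$, independent of $K$ and $M$, such that
\begin{equation}
C_1^{-1}\le|N/N_0|\le C_1,\qquad C_1^{-1}\le n^*|N_0|\le C_1 .\label{count}
\end{equation}
The first bound holds at all crossings of both runs. We take $C_1$ large enough that (\ref{count}) also holds for an ascent alone that starts at $X=x(\bm q_0)+o(1)$.

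We now fix
\[
M=2C_1^2,\qquad K=4C_1M .
\]
By (\ref{count}) and induction over the swings, $|N|$ does stay in $[\eps/K,K\eps]$. The subscript $K$ is dropped from here on.

\subsection{Branching of the adjoint variables}

For $\bm p$ near $0$, the extremal has a crossing that continues the first crossing of the free motion from $\bm q_0$. Let $\sigma(\bm p)$ be the value of $N$ there.

The pair $(H,\sigma)$ is a system of analytic coordinates near $\bm p=0$. Indeed, $dH(0)\ne0$ because $\bm q_0$ is not an equilibrium, and its kernel is spanned by $\nabla x(\bm q_0)$. The linearized adjoint solution with this initial value is $u=v$, so $d\sigma=1$ on that vector. On the level (\ref{scale}), we therefore parametrize the extremals by $\sigma$.

A compact interval $I$ of values of $\sigma$ is \emph{spanning} if its extremals have a launch before $t_f$ which depends smoothly on $\sigma$, and $-N_0$ takes both values $\eps$ and $M\eps$ on $I$.

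\begin{lemma}\label{branch}
Let $m=\lfloor1/(3C_1\eps)\rfloor$ and $\Lambda=C\ell^6/\eps$, with $C$ large. Every spanning interval $I$ contains $m$ disjoint intervals that are spanning for a later launch. On each of them, the Jacobian of the map from the old launch to the new one has norm at most $\Lambda$ in $|\cdot|_1$, and the time between the launches lies in $[1,C/\eps]$. Moreover, $I$ contains points of both $B_+$ and $B_-$ that exit within time $C/\eps$ of the old launch.
\end{lemma}

\emph{Proof.}
\emph{Step 1: sweeping the end of the ascent.} Let $r_n=X/N$ at the crossing of index $n$ in the ascent. By (\ref{step}),
\begin{equation}
r_{n+1}=r_n-8+o(1)<0\quad\text{if }5\le r_n\le7 .\label{drop}
\end{equation}
Define $f_n:I\to[3,7]$ as follows. Put $f_n=7$ if the index $n$ precedes the ascent, and $f_n=3$ if $n>n^*$. Otherwise let $f_n$ be $r_n$ truncated to $[3,7]$.

The function $f_n$ is continuous. All the intersections with sections in an excursion are transverse, and $u\ne0$ at the crossings of the runs. So these crossings persist, with their indices, under small changes of $\sigma$. The junctions between the three stages may move by a step, but there $X$ is near $1$ and $f_n$ is unaffected. The index $n^*$ can change only by dropping by one, at a point where $r_{n^*-1}=5$. At such a point $r_{n^*}<0$ by (\ref{drop}), so $f_{n^*}=3$ nearby in either case.

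By (\ref{count}), $n^*\ge1/(C_1\eps)$ where $-N_0=\eps$, and $n^*\le1/(2C_1\eps)$ where $-N_0=M\eps$. Also $f_n=7$ whenever $n\le n^*-2$, by (\ref{drop}). Hence, for at least $m$ consecutive values of $n$, the function $f_n$ takes both values $7$ and $3$.

For each such $n$, choose an open interval $I_n\subset I$ on which $3<f_n<7$, with $f_n=7$ at one end and $f_n=3$ at the other. On $I_n$ we have $r_n=f_n$. By (\ref{drop}), an ascent has at most one index with $3<r_n<7$. So the intervals $I_n$ are disjoint.

\emph{Step 2: exits.} Take a point of $I_n$ with $r_n=6$. The next crossing has $N>0$ and $X=(-2+o(1))N<0$. By (\ref{up}), $uv$ remains positive after this crossing as long as $v\ne0$. Then $x$ decreases, so $v^2\ge2|X|\ge c\eps$. Thus the extremal exits within a further time $O(\eps^{-1/2})$, on the side given by the sign of $v$.

This is also the sign of $u$, which alternates with $n$ because the sign of $u$ at the launch is constant on $I$. Hence both basins meet $I$.

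\emph{Step 3: reflections.} Let $(X,N)$ be the crossing of index $n$. Move from a point with $r_n=6$ toward the end of $I_n$ where $f_n=3$. Stop at the first point with $X=\xi_0+a(\xi_0)N$, where $r_n=4+o(1)$. Lemma \ref{swing} applies on this whole segment, with $x=O(\eps)$. By (\ref{sN}),
\[
N'=N-(1+o(1))\,h/x+o(\eps).
\]
At the first end, $N'>0$. At the second end, $h/x=(1+o(1))K\eps$, so
\[
N'\le(C_1M-K+o(1))\eps<-M\eps .
\]
There is therefore a compact subinterval on which $N'$ ranges over exactly $[-M\eps,-\eps]$. On it, $h/x\ge\eps/2$, so $x=o(\eps)$. Then (\ref{sX}) gives $X'=4|N'|+o(\eps)$. Thus $(X',N')$ is a launch. It depends smoothly on $\sigma$ by transversality, so the subinterval is spanning.

\emph{Step 4: expansion.} By Lemmas \ref{center} and \ref{run}, the Jacobian from the old launch to the crossing of index $n$ has norm at most $C/\eps$ in $|\cdot|_1$. In the reflecting swing, $x\ge\xi_0/2$, so $\kappa=O(\ell^3)$. By (\ref{hJ}), its two halves contribute at most $C\ell^6$. This gives $\Lambda$. The time bounds follow from Lemmas \ref{half}, \ref{center} and \ref{run}. \hfill$\blacksquare$

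\subsection{Dimension of the basin boundary}

\emph{Proof of Theorem \ref{thm1}.}
For $\sigma\in[\eps,M\eps]$, the first crossing starts an ascent with $X=x(\bm q_0)+o(1)$ and $N=\sigma$. Count indices from this crossing. Since (\ref{count}) holds for this ascent, Steps 1 and 3 apply and produce a spanning interval $I_\emptyset\subset[\eps,M\eps]$. For small $h$, the corresponding adjoint vectors lie in $\mathcal U$.

Repeated use of Lemma \ref{branch} gives nested spanning intervals $I_\omega$, indexed by the words $\omega\in\{1,\dots,m\}^k$. For each $k$ they are pairwise disjoint. On an interval of generation $k$, the latest launch satisfies $|dN_0/d\sigma|\le A\Lambda^k$, where $A$ depends on $\eps$ but not on $k$ or $\omega$. Since $N_0$ varies by $(M-1)\eps$, there is $b=b(\eps)>0$ with
\begin{equation}
|I_\omega|\ge b\Lambda^{-k}.\label{length}
\end{equation}

Each infinite word determines a nonempty intersection of intervals, and different words give disjoint intersections. So all but countably many of these intersections are single points. Such a point has infinitely many launches before exiting, so $t_f=\infty$. It is also a limit of points of $B_+$ and of points of $B_-$, since each $I_\omega$ meets both basins. Hence it belongs to $\mathcal F$.

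The uniform measure on infinite words thus induces a probability measure on $\mathcal F\cap\mathcal U\cap\{H=h\}$. It gives mass $m^{-k}$ to each interval of generation $k$. By (\ref{length}), an interval of length $r\in[b\Lambda^{-k-1},b\Lambda^{-k})$ meets at most two of them. Its mass is therefore at most $2m^{-k}\le2m(r/b)^d$, where
\[
d=\frac{\log m}{\log\Lambda}=\frac{\ell+O(1)}{\ell+6\log\ell+O(1)} .
\]
Since $\ell\sim\frac12\log(1/h)$, (D1) gives (\ref{slice}).

For any $d<1$, all slices with $h$ in some interval $(0,h_d)$ now have dimension at least $d$. Applying (D2) in the coordinates $(H,\sigma)$ gives $\dimH(\mathcal F\cap\mathcal U)\ge1+d$. Let $d\to1$. \hfill$\blacksquare$

\emph{Proof of Corollary \ref{cor2}.}
(a) The shortest interval of generation $k$ has length at most $M\eps\,m^{-k}$. By Lemma \ref{branch}, it contains points of both basins with $t_f\le C(k+2)/\eps$. Take the largest $k$ for which this bound is at most $T$. For large $T$, the two adjoint vectors are then at distance at most $e^{-c\eps\ell T}$. Finally, $\eps\ell=\sqrt h\,\ell^2$.

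(b) Here we drop the relation (\ref{scale}) and consider the set $\{|\sigma|\le\eps,\ -\eps^2\le H<0\}$. Its area is $\asymp\eps^3$, and on it $t_f<\infty$ by Theorem \ref{thm2}.

Apply Lemma \ref{half} and the inverse function theorem near $(x,\nu,h)=(x(\bm q_0),0,0)$. In a fixed neighborhood of that point, swings exist and satisfy
\[
X'-X=O(|N|+|h|),\qquad N'-N=O(N^2+|h|).
\]
So the extremal makes at least $c/\eps$ swings in this neighborhood, with $|N|\le2\eps$. Hence $t_f>c/\eps$. Take $\eps=c/T$. \hfill$\blacksquare$

\section{CONCLUSIONS}

We have proved that the fractal pattern observed in \cite{BS} is real, and that the basin boundary has dimension two in every neighborhood of the zero adjoint vector. In the extremals constructed here, the slow motion through the well makes the number of swings vary by an amount of order $1/\eps$. A reflection near the upright saddle converts each possible number of swings into a separate branch. The expansion exceeds the number of branches only by a logarithmic factor, which forces the dimension to its maximum. The passage through the degenerate center contributes only a bounded factor to this expansion.

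The fractal structure requires $H>0$. It is absent when the pendulum starts from hanging rest. It is also absent near any solution that ends at upright rest, which includes the two-point boundary value problem illustrated in \cite{BS}. Ill-conditioning in those problems must therefore have another cause.

These results concern extremals, as do the diagrams in \cite{BS}, and we do not claim that the extremals constructed here minimize the cost. The exact dimension on an individual positive level, the area of the basin boundary, and an upper bound for the tail of the exit time remain open.

\begin{thebibliography}{99}
\bibitem{AK} B. D. O. Anderson and P. V. Kokotovic, ``Optimal control problems over large time intervals,'' \emph{Automatica}, vol. 23, pp. 355--363, 1987.
\bibitem{RM} A. V. Rao and K. D. Mease, ``Dichotomic basis approach to solving hyper-sensitive optimal control problems,'' \emph{Automatica}, vol. 35, pp. 633--642, 1999.
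\bibitem{TZ} E. Tr\'elat and E. Zuazua, ``The turnpike property in finite-dimensional nonlinear optimal control,'' \emph{J. Differential Equations}, vol. 258, pp. 81--114, 2015.
\bibitem{SZ} N. Sakamoto and E. Zuazua, ``The turnpike property in nonlinear optimal control: A geometric approach,'' \emph{Automatica}, vol. 134, 109939, 2021.
\bibitem{HS} T. Horibe and N. Sakamoto, ``Optimal swing up and stabilization control for inverted pendulum via stable manifold method,'' \emph{IEEE Trans. Control Syst. Technol.}, vol. 26, pp. 708--715, 2018.
\bibitem{Sak} N. Sakamoto, ``Maximally degenerate Floquet structure and possible nonexistence of optimal control in a pendulum swing-up problem,'' arXiv:2403.16156.
\bibitem{BP} A. Bombrun and J.-B. Pomet, ``The averaged control system of fast oscillating control systems,'' arXiv:1112.0983.
\bibitem{BS} M. Bando and Y. Sato, ``Hypersensitivity and turnpikes in optimal control of inverted pendulum: A dynamical systems perspective,'' arXiv:2609.22801, 2026.
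\bibitem{LFO} Y.-T. Lau, J. M. Finn, and E. Ott, ``Fractal dimension in nonhyperbolic chaotic scattering,'' \emph{Phys. Rev. Lett.}, vol. 66, p. 978, 1991.
\bibitem{Gor} A. Gorodetski, ``On stochastic sea of the standard map,'' \emph{Commun. Math. Phys.}, vol. 309, p. 155, 2012.
\bibitem{GK} A. Gorodetski and V. Kaloshin, ``On the Hausdorff dimension of oscillatory motions in three-body problems,'' arXiv:2610.25750, 2026.
\bibitem{BT} S. Bolotin and D. Treschev, ``Anti-integrable limit,'' arXiv:1601.06093.
\bibitem{NSTV} A. Neishtadt, C. Sim\'o, D. Treschev, and A. Vasiliev, ``Stability islands in domains of separatrix crossings in slow-fast Hamiltonian systems,'' arXiv:math/0611468.
\bibitem{Dua} P. Duarte, ``Plenty of elliptic islands for the standard family of area preserving maps,'' \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, vol. 11, pp. 359--409, 1994.
\bibitem{AVS} J. Aguirre, R. L. Viana, and M. A. F. Sanju\'an, ``Fractal structures in nonlinear dynamics,'' \emph{Rev. Mod. Phys.}, vol. 81, pp. 333--386, 2009.
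\bibitem{Fal} K. Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, 2nd ed. Wiley, 2003.
\bibitem{Pon} L. S. Pontryagin, V. G. Boltyanskii, R. V. Gamkrelidze, and E. F. Mishchenko, \emph{The Mathematical Theory of Optimal Processes}. Interscience, 1962.
\end{thebibliography}

\end{document}
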